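\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{{\boldsymbol\Upsilon}}
\newcommand{\dU}{\mathsf d_{\U}}
\newcommand{\bU}{\bar{\mathsf d}_{\U}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\sS}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hyp}[1]{\ensuremath{(\mathsf{#1})}}
\renewcommand{\paragraph}[1]{\par\medskip\emph{#1}.\quad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{corollary}{Corollary}
\renewcommand{\thecorollary}{\Roman{corollary}}
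\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ese}[thm]{Example}
\newtheorem*{asm}{List of Assumptions}

\begin{document}
\title[Ergodicity up to the Coulomb Threshold]{On the Ergodicity of Interacting Particle Systems up to the Coulomb Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ergodicity, tail triviality, optimal transport, Coulomb and Riesz gases}

\begin{abstract}
For a Gibbs measure on the configuration space over $\R^n$, we compare tail triviality, finiteness of the $L^2$-transportation distance between sets of positive measure, and irreducibility of the Dirichlet form. Suzuki related these properties under number rigidity, using a modified distance that lets only finitely many particles move.

We prove that the true and the modified distances between sets agree once null sets are discarded, and that both equal the distance in Varadhan's short-time formula. This holds in every dimension and at every temperature, under local moment bounds, for smooth and possibly singular pair forces that decay at least as fast as the Coulomb force. For $n\ge2$ the Coulomb exponent is optimal. For decaying potentials, including Riesz potentials and the Coulomb potential in dimension $n\ge3$, we also prove that tail triviality implies ergodicity, with neither number rigidity nor stationarity. The examples include the Ginibre process and the two-dimensional one-component plasma at every temperature.
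\end{abstract}
\maketitle

\section{Introduction}
An infinite system of interacting Brownian particles relaxes to equilibrium exactly when its Dirichlet form is irreducible. This paper characterises that property by optimal transport and by the tail $\sigma$-algebra, for interactions as long-ranged as the Coulomb one.

\paragraph{Configuration spaces and interacting diffusions}
Let $\U$ be the space of locally finite point measures on $\R^n$, with the vague topology, and let $\mu$ be a Borel probability measure on $\U$. We write $\gamma_E$ for the restriction of $\gamma$ to $E$, $B(x,r)$ for a closed ball, and $B_r=B(0,r)$. Brownian particles with equilibrium law $\mu$ are described by the form
\[
\E(u)=\int_\U\Gamma(u)\dd\mu,\qquad \Gamma(u)(\gamma)=\sum_{x\in\gamma}|\nabla_xu(\gamma)|^2,
\]
on a domain $\F\subset L^2(\mu)$. The form is \emph{irreducible} if only constants have zero energy. Equivalently, its semigroup satisfies $S_tu\to\int u\dd\mu$ in $L^2(\mu)$ as $t\to\infty$.

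\paragraph{Optimal transport on $\U$}
A \emph{matching} of $\gamma$ and $\eta$ is a pair of enumerations $\gamma=\sum_{i\in I}\delta_{x_i}$, $\eta=\sum_{i\in I}\delta_{x_i'}$. Its \emph{cost} is $(\sum_i|x_i-x_i'|^2)^{1/2}$. The $L^2$-transportation distance $\dU(\gamma,\eta)\in[0,\infty]$ is the infimum of the costs. Allowing only finitely many particles to move gives the larger distance
\[
\bU(\gamma,\eta)=\inf\{\dU(\gamma_{B_r},\eta_{B_r}):\ r\in\N,\ \gamma_{B_r^c}=\eta_{B_r^c}\}.
\]
For $\mathsf d\in\{\dU,\bU\}$ and Borel sets $\Xi,\Lambda\subset\U$ of positive measure, put
\[
\mathsf d^\mu(\Xi,\Lambda)=\sup_{\mu(N)=0}\ \inf\{\mathsf d(\gamma,\eta):\gamma\in\Xi\setminus N,\ \eta\in\Lambda\setminus N\}.
\]

\paragraph{Ergodicity under number rigidity}
Consider the following properties:
\begin{itemize}
\item[$(a)$] $\mu$ is trivial on the tail $\sigma$-algebra $\bigcap_r\sigma(\gamma_{B_r^c})$;
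\item[$(b)$] $\bU^\mu(\Xi,\Lambda)<\infty$ for all Borel sets $\Xi,\Lambda$ of positive measure;
\item[$(b')$] $\dU^\mu(\Xi,\Lambda)<\infty$ for all Borel sets $\Xi,\Lambda$ of positive measure;
\item[$(c)$] $(\E,\F)$ is irreducible.
\end{itemize}
We say that $\mu$ is \emph{number rigid} \hyp{R} if each $\gamma(B_r)$ is a.s.\ a function of $\gamma_{B_r^c}$. Suzuki \cite[Thm.~I]{Suz24} proved $(b)\Rightarrow(a)$ in general and $(a)\Rightarrow(b)$ under rigidity. Under local conditions on $\mu$, he obtained $(b)\Rightarrow(c)$ from rigidity and quasi-regularity, and $(c)\Rightarrow(b)$ when $\F$ contains all bounded measurable $\bU$-Lipschitz functions. He asked whether tail triviality implies ergodicity without rigidity.

That theorem also leaves open whether the transportation distance itself detects ergodicity. Clearly $(b)\Rightarrow(b')$. For the converse one must exclude that a square-summable displacement of \emph{all} the particles leads from one phase to another.

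\paragraph{Setting}
Let $\Phi:\R^n\to(-\infty,\infty]$ be Borel, and let $\Psi(x,y)$ be symmetric and smooth on $\{x\ne y\}$. The inverse temperature is absorbed in $\Phi$ and $\Psi$. Long-range interactions are summed with compactly supported Lipschitz cut-offs $\chi_m:\R^n\to[0,1]$ satisfying
\[
\chi_m=1\text{ on }B_m,\qquad |\nabla\chi_m(y)|\le C(1+|y|)^{-1},
\]
and with deterministic continuous counterterms $c_m$, such as the potential of a neutralising background. The potential generated by a configuration $\xi\not\ni0$ is
\begin{equation}\label{e:V}
V(x,\xi)=\Phi(x)+\lim_{m\to\infty}\Big\{c_m(x)+\sum_{y\in\xi}\chi_m(y)\big(\Psi(x,y)-\Psi(0,y)\big)\Big\}.
\end{equation}
Fix $q\ge2$ and $\theta\ge0$ with $\theta\max\{n,q-1\}<1$, and set
\[
\kappa(\ell)=\ell^{-q}\quad(0<\ell\le1),\qquad \kappa(\ell)=\ell^{-n(1+\theta)}\quad(\ell\ge1).
\]
The main case is $\theta=0$, where $q$ is arbitrary. Positive $\theta$ allows a growing density, as for the Airy process.

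\begin{asm}\
\begin{itemize}
\item[\hyp{G}] \emph{Gibbs property.} For every $r\in\N$ and $\mu$-a.e.\ $\gamma$, the limit in \eqref{e:V} with $\xi=\gamma_{B_r^c}$ exists uniformly on $B_r$. Given $\xi$ and $\gamma(B_r)=k$, the particles in $B_r$ have a density proportional to
\[
\exp\Big(-\sum_{i\le k}V(x_i,\xi)-\sum_{i<j\le k}\Psi(x_i,x_j)\Big).
\]
\item[\hyp{P}] \emph{Bounds on the pair force.} For all multi-indices $\alpha\in\N_0^{2n}$ with $|\alpha|\ge1$,
\[
|\partial^\alpha\Psi(x,y)|\le C_\alpha|x-y|^{2-|\alpha|}\kappa(|x-y|).
\]
\item[\hyp{M}] \emph{Local moments.} For every $p<\infty$,
$\ \sup_x\int\gamma\big(B(x,(1+|x|)^{-\theta})\big)^p\dd\mu<\infty$.
\item[\hyp{L}] \emph{Local boundedness.} $\Phi$ is locally bounded on an open convex set $X\subset\R^n$ and equals $+\infty$ outside $X$.
\item[\hyp{H}] \emph{Bounded potential at long distances and non-vanishing density.} We have $\theta=0$. The potential $\Psi$ is bounded below, and is bounded on $\{|x-y|\ge t\}$ for each $t>0$. The function $\Phi$ is finite and continuous. For some $C,\eps>0$ and all $m$,
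\[
\Delta(\Phi+c_m)\le C\ \text{ weakly},\qquad \Delta_x\Psi(x,y)\le C|x-y|^{-n-\eps}\ \text{ for }|x-y|\ge1.
\]
Finally, $\limsup_{|z|\to\infty}\mu\big(\gamma(B(z,1))\ge1\big)>0$.
\end{itemize}
\end{asm}
For $\theta=0$, condition \hyp{P} permits any power singularity on the diagonal and a force of order $|x-y|^{1-n}$ at infinity. It imposes no sign or convexity. Under \hyp{G} and \hyp{L}, we call $\F$ \emph{admissible} if it is a closed Markovian subspace of the weak Sobolev space of \S\ref{ss:DF} and contains the bounded, vaguely continuous, $\dU$-Lipschitz functions.

\paragraph{Main results}
The first theorem replaces $\bU$ by $\dU$, and strengthens the equivalence of $(b)$ and $(c)$ to an identity. It assumes no rigidity, quasi-regularity or stationarity.

\begin{theorem}\label{t:I}
Assume \hyp{G}, \hyp{P} and \hyp{M}. For all Borel sets $\Xi,\Lambda$ of positive measure,
\[
\dU^\mu(\Xi,\Lambda)=\bU^\mu(\Xi,\Lambda).
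\]
In particular $(b')\iff(b)\implies(a)$. If also \hyp{L} holds, then for every admissible $\F$:
\begin{enumerate}[\rm(i)]
\item a bounded measurable $u$ lies in $\F$ with $\Gamma(u)\le1$ if and only if it has a $1$-Lipschitz version for $\dU$, if and only if it has one for $\bU$;
\item $\displaystyle\lim_{t\downarrow0}4t\log\int_\Xi S_t\one_\Lambda\dd\mu=-\dU^\mu(\Xi,\Lambda)^2$ for all such $\Xi,\Lambda$;
\item $(b')\iff(c)$.
\end{enumerate}
\end{theorem}

The second theorem answers Suzuki's question for Gibbs measures satisfying \hyp{H}.

\begin{theorem}\label{t:II}
Assume \hyp{G}, \hyp{M} and \hyp{H}. Then $(a)\implies(b)$.
\end{theorem}

\begin{corollary}\label{c:I}
Assume \hyp{G}, \hyp{P}, \hyp{M}, \hyp{L}, and either \hyp{H} or \hyp{R}. For every admissible $\F$,
\[
(a)\iff(b)\iff(b')\iff(c).
\]
\end{corollary}

The decay exponent in \hyp{P} cannot be improved.

\begin{theorem}\label{t:III}
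Let $n\ge2$ and $0<\eps<1$. There is a measure $\mu$ satisfying \hyp{G}, and \hyp{M} with $\theta=0$, whose pair potential is smooth and obeys
\[
|\partial^\alpha\Psi(x,y)|\le C_\alpha(1+|x-y|)^{2-n+\eps-|\alpha|},\qquad|\alpha|\ge1,
\]
such that $(b')$ holds while $(a)$ and $(b)$ fail.
\end{theorem}

\paragraph{Applications}
Theorem~\ref{t:I} and Corollary~\ref{c:I} apply to the four examples of \cite{Suz24}, to $\mathrm{sine}_\beta$, and to the bulk limit points of the two-dimensional one-component plasma for every $\beta>0$. The plasma and the Ginibre process lie exactly at the threshold. Both results also apply, with no rigidity hypothesis, to all Gibbs states of $\beta|x-y|^{-s}$, $s>0$, $s\ge n-2$, that have bounded local moments and non-vanishing density. Rigidity can fail in this range \cite{DV,Tho23}.

Theorem~\ref{t:I} also has content when phases coexist. It shows that, after removing a null set, a tail event is at infinite $\dU$-distance from its complement.

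\paragraph{Comparisons with earlier work}
\begin{itemize}
\item \textbf{Irreducibility.} The link with extremal canonical Gibbs measures is due to Albeverio, Kondratiev and R\"ockner \cite{AKR}, and Proposition~\ref{p:S} below is a version of their idea. Assiotis and Suzuki \cite{AS} recently proved tail triviality of $\mathrm{sine}_\beta$ for all $\beta$, which gives irreducibility through rigidity.
\item \textbf{Sobolev-to-Lipschitz property.} R\"ockner and Schied \cite[Thm.~1.5]{RS} proved the $\dU$-part of (i) for functions that already have a $\dU$-continuous version. They conjectured that this proviso can be dropped, at least for mixed Poisson measures. Dello Schiavo and Suzuki \cite{DS1} obtained such restricted forms of (i), and Varadhan-type asymptotics, for many measures, and studied Poisson measures in \cite{DS2}. On the line, convexity of the logarithmic interaction gives Lipschitz regularisation for $\mathrm{sine}_\beta$ with respect to $\bU$ \cite{Suz23}, and curvature bounds with respect to $\dU$ for $\mathrm{sine}_2$ and $\mathrm{Airy}_2$ \cite{Suz25}. The point of Theorem~\ref{t:I} is that it treats non-integrable interactions in every dimension, with no curvature bound.
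\item \textbf{Particle number and the tail.} Theorem~\ref{t:II} is an equivalence of ensembles. For short-range interactions see Georgii \cite{Geo}, and for stationary discrete analogues see \cite{BH,Sch}. Here the potential need not be integrable and $\mu$ need not be stationary.
\end{itemize}

\paragraph{Ideas of the proofs}
For Theorem~\ref{t:I} we cut space near a random sphere of radius about $R$. We then construct a noisy observation of the configuration, given which the two sides are independent. It comes from a Hubbard--Stratonovich transformation, much as Bauerschmidt and Bodineau \cite{BB} turn a spin system into a mixture of product measures.

The observation cannot reliably distinguish two configurations at finite $\dU$-distance. Indeed, for $\theta=0$, the part of the interaction at scale $\ell\ge1$ has a Hessian of norm about $\ell^n\kappa(\ell)$, which is bounded exactly up to Coulomb decay. Only a fraction $\ell/R$ of the squared displacement lies within distance $\ell$ of the cut, so the scales sum geometrically.

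For Theorem~\ref{t:II} we move surplus particles far away, as in \cite{DHLM,DV,Tho23}, and find room for them by Thoma's isotropic averaging \cite{Tho24}.

\smallskip
Several cases remain outside our results. We do not treat hard cores or non-smooth potentials. For logarithmic potentials, $(a)\Rightarrow(b)$ still uses rigidity, which is known in all our logarithmic examples. The potential in Theorem~\ref{t:III} is not translation invariant.

\paragraph{Organisation of the paper}
Section~\ref{s:pre} collects preliminaries, and Section~\ref{s:dec} constructs the observation. Theorems~\ref{t:I} and~\ref{t:II} are proved in Section~\ref{s:main}, and Theorem~\ref{t:III} in Section~\ref{s:sharp}. Section~\ref{s:ex} contains the examples.

\section{Preliminaries}\label{s:pre}

\subsection{Extended distances}
The distance $\dU$ is lower semicontinuous \cite[Lem.~4.1]{RS}, so $\dU$ and $\bU$ are Borel. The supremum defining $\mathsf d^\mu$ is attained, because null sets are stable under countable unions. Hence $(b)$ and $(b')$ say that any two sets of positive measure contain a pair of configurations at finite distance.

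In \cite{Suz24}, the modified distance is written as $\dU$ restricted to pairs that agree outside a bounded set. That function lies between $\dU$ and our $\bU$, so Theorem~\ref{t:I} covers it too.

For $\mathsf d\in\{\dU,\bU\}$, let $\Lip(\mathsf d)$ be the set of bounded, universally measurable functions that are $1$-Lipschitz for $\mathsf d$.

\begin{lem}\label{l:McS}
A bounded $\mu$-measurable function that is $1$-Lipschitz for $\mathsf d$ on a set of full measure has a version in $\Lip(\mathsf d)$. Moreover,
\begin{equation}\label{e:dual}
\mathsf d^\mu(\Xi,\Lambda)=\sup_{u\in\Lip(\mathsf d)}\Big(\operatorname*{ess\,inf}_\Lambda u-\operatorname*{ess\,sup}_\Xi u\Big).
\end{equation}
\end{lem}
\begin{proof}
Shrink the set to a Borel set $\Omega$ of full measure on which $u$ is Borel. The function $(\sup u)\wedge\inf_{\eta\in\Omega}(u(\eta)+\mathsf d(\cdot,\eta))$ is $1$-Lipschitz and equals $u$ on $\Omega$. Its strict sublevel sets are analytic, hence universally measurable. In \eqref{e:dual}, the inequality $\ge$ is immediate. For $\le$, use $u=c\wedge\mathsf d(\cdot,\Xi\setminus N)$ with $N$ a Borel null set, and let $c\to\infty$.
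\end{proof}

\subsection{The canonical tail $\sigma$-algebra}
Let $p_r(\gamma)=(\gamma(B_r),\gamma_{B_r^c})$. The $\sigma$-algebras $\sS_r=\sigma(p_r)$ decrease to a $\sigma$-algebra $\sS$ containing the tail. By backward martingale convergence, an integrable function that is a.e.\ $\sS_r$-measurable for every $r$ is a.e.\ $\sS$-measurable. The analogous statement holds for the tail.

Note that $\bU(\gamma,\eta)<\infty$ if and only if $p_r(\gamma)=p_r(\eta)$ for some $r$. Call a set \emph{saturated} if it is a union of classes of this equivalence relation.

\begin{prop}\label{p:S}
Let $\mu$ be any Borel probability measure on $\U$. Every saturated analytic set agrees a.e.\ with a member of $\sS$. Property $(b)$ holds if and only if $\mu$ is trivial on $\sS$. In particular $(b)\Rightarrow(a)$, and $(a)\Rightarrow(b)$ under \hyp{R}.
\end{prop}
\begin{proof}
If $A$ is saturated and analytic, then $A=p_r^{-1}(p_rA)$ with $p_rA$ analytic. So $A$ agrees a.e.\ with a member of each $\sS_r$, hence with a member of $\sS$.

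If $\mu$ is trivial on $\sS$ and $\mu(\Xi)>0$, it follows that $\{\bU(\cdot,\Xi)<\infty\}$ has full measure. This gives $(b)$. Conversely, a set in $\sS$ is saturated, so it is at infinite $\bU$-distance from its complement. Under \hyp{R}, $\sS_r=\sigma(\gamma_{B_r^c})$ up to null sets.
\end{proof}

\subsection{Dirichlet form}\label{ss:DF}
Assume \hyp{G} and \hyp{L}. Let $U_r^k$ be the open set of $k$-tuples of distinct points of $X\cap\operatorname{int}B_r$. The conditional densities in \hyp{G} are carried by $U_r^k$, where they are locally bounded above and away from zero.

The \emph{weak Sobolev space} $\mathcal W$ consists of the $u\in L^2(\mu)$ with two properties. First, for every $r$ and a.e.\ value $(k,\xi)$ of $p_r$, the section $(x_1,\dots,x_k)\mapsto u(\xi+\sum_i\delta_{x_i})$ lies in $W^{1,2}_{\rm loc}(U_r^k)$. Second, $\E(u)<\infty$, where $\Gamma(u)$ is computed from the weak gradients of the sections.

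A sequence that is Cauchy for $\E+\|\cdot\|_2^2$ has a subsequence whose sections converge in $W^{1,2}_{\rm loc}$ almost surely. So $(\E,\mathcal W)$ is closed. By the chain rule it is a strongly local Dirichlet form with square field $\Gamma$. Rademacher's theorem on $U_r^k$ gives
\begin{equation}\label{e:Rad}
\Lip(\dU)\subset\Lip(\bU)\subset\{u\in\mathcal W:\Gamma(u)\le1\}.
\end{equation}
The admissible domains thus range from $\mathcal W$ down to the closure of the bounded continuous $\dU$-Lipschitz functions, which is a quasi-regular domain considered in \cite{Suz24}.

For an admissible $\F$ we have $1\in\F$ and $\E(1)=0$. In our normalisation, the theorem of Hino and Ram\'irez \cite[Thm.~1.1]{HR} for local Dirichlet forms on probability spaces states that
\begin{equation}\label{e:HR}
\lim_{t\downarrow0}4t\log\int_\Xi S_t\one_\Lambda\dd\mu=-\Big[\sup_{u\in\F\cap L^\infty,\ \Gamma(u)\le1}\Big(\operatorname*{ess\,inf}_\Lambda u-\operatorname*{ess\,sup}_\Xi u\Big)\Big]^2.
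\end{equation}

\section{Construction of a decoupling observation}\label{s:dec}
Assume \hyp{G}, \hyp{P} and \hyp{M}. Fix $\delta>0$ with
\begin{equation}\label{e:delta}
\theta\max\{n,q-1\}+(2q+2)\delta<1.
\end{equation}
The parameter $R$ ranges over large powers of $2$, and constants do not depend on it. Put $\sigma=R^{-\theta}$, and let $\ell_0$ be the power of $2$ in $(\frac12\sigma R^{-2\delta},\sigma R^{-2\delta}]$. Set
\[
\mathbb L=\{\ell_0,2\ell_0,4\ell_0,\dots,R/2\},\qquad\bar\ell=\max\{\ell,\sigma\}.
\]

Let $\mu_R$ be obtained from $\mu$ by resampling the particles in $B_{3R}$ as in \hyp{G}, with the limit in \eqref{e:V} replaced by its $m$-th term. The convergence there is uniform on $B_{3R}$, so we can fix $m=m(R)\ge4R$ such that
\begin{equation}\label{e:TV}
\|\mu_R-\mu\|_{\rm TV}\le1/R.
\end{equation}

\subsection{Counting estimates}
Define
\begin{gather*}
N_\ell(\gamma)=\sup_{|z|\le3R}\gamma(B(z,2\bar\ell)),\\
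Z_R(\gamma)=\sum_{\ell\in\mathbb L}\kappa(\ell)N_\ell(\gamma)\frac{\bar\ell}R+\frac1{\kappa(R)}\sum_{x\in\gamma}\kappa(R+|x|)^2.
\end{gather*}

\begin{lem}\label{l:count}
For $\ell\in\mathbb L$ we have $\|N_\ell\|_{L^2(\mu)}\le C(\bar\ell/\sigma)^n(R/\bar\ell)^\delta$. Moreover, $\sup_R\|Z_R\|_{L^2(\mu)}<\infty$.
\end{lem}
\begin{proof}
By \hyp{M} and a covering argument, the count in a ball of radius $3\bar\ell$ centred in $B_{3R}$ has $L^p$-norm at most $C_p(\bar\ell/\sigma)^n$. The variable $N_\ell$ is bounded by the maximum of $C(R/\bar\ell)^n$ such counts. Taking $p\ge\max\{2,n/\delta\}$ gives the first claim.

Consider the terms of $Z_R$ with $\ell\le1$. Here $\ell\ge\frac12\bar\ell R^{-2\delta}$, $\sigma\le\bar\ell\le1$ and $R/\bar\ell\le R^2$. Each of these $O(\log R)$ terms therefore has norm at most
\[
CR^{(2q+2)\delta-1}\,\bar\ell^{\,n+1-q}\sigma^{-n}\le CR^{(2q+2)\delta-1+\theta\max\{n,q-1\}},
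\]
a negative power of $R$. A term with $\ell>1$ has norm at most $C(\ell/R)^{1-n\theta-\delta}$, and these bounds sum geometrically.

Finally, $\|\gamma(B_t)\|_2\le Ct^{n(1+\theta)}=C/\kappa(t)$ for $t\ge1$. So the last term of $Z_R$ has norm at most $C\kappa(R)^{-1}\sum_{j\ge0}\kappa(2^jR)\le C$.
\end{proof}

\subsection{A random cut avoiding the particles}
Choose $\rho$ uniformly in $\ell_0\mathbb Z\cap[R,2R)$, and let $\Sigma_t=\{x:||x|-\rho|\le t\}$. For fixed $x$,
\begin{equation}\label{e:shell}
\mathbf P(x\in\Sigma_t)\le3t/R,\qquad t\ge\ell_0.
\end{equation}
For each $\rho$, fix a maximal $\ell_0$-separated set $\mathcal Z\subset\Sigma_\sigma$. For $z\in\mathcal Z$ put
\[
t_z(\gamma)=\min\big\{1,\big(2-\operatorname{dist}(z,\gamma)/\ell_0\big)_+\big\}.
\]
Given $\gamma$ and $\rho$, form $Y\subset\mathcal Z$ by keeping each $z$ independently with probability $\sin^2(\frac\pi2t_z(\gamma))$. Thus $z$ is kept if a particle lies within $\ell_0$ of it, and is discarded if none lies within $2\ell_0$. We write $\mathbf P_\gamma$ for the law of the auxiliary variables given $\gamma$.

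Let $O$ be the union of the open balls of radius $6\ell_0$ centred on $Y$. Call $(\rho,Y)$ \emph{good} if every component of $O$ has diameter at most $\sigma/2$, and \emph{bad} otherwise. In the good case, let $D$ be the union of $B_\rho$ and the components of $O$ that meet it. Then $B_\rho\subset D\subset B_{\rho+\sigma/2}$.

\begin{lem}\label{l:cut}\
\begin{enumerate}[\rm(i)]
\item $\int\mathbf P_\gamma(\text{bad})\dd\mu\to0$ as $R\to\infty$.
\item If $(\rho,Y)$ is good and $\mathbf P_\gamma(\rho,Y)>0$, then for every $x\in\gamma$ the ball $B(x,5\ell_0)$ lies entirely in $D$ or entirely in $D^c$.
\item For each good $(\rho,Y)$ there are Borel functions $P_1,P_2\ge0$ such that $\mathbf P_\gamma(\rho,Y)=P_1(\gamma_D)P_2(\gamma_{D^c})$ for all $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A component of diameter greater than $\sigma/2$ contains at least $c\sigma/\ell_0$ points of $Y$ within distance $\sigma$ of one of them. Each has a particle within $2\ell_0$, and a particle is that close to boundedly many points of $\mathcal Z$. Hence $N_{\ell_0}\ge cR^{2\delta}$. By Lemma~\ref{l:count}, this has probability at most $CR^{(\theta-1)\delta}\to0$.

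(ii) If $x\in\Sigma_\sigma$, some $z\in\mathcal Z$ has $|z-x|<\ell_0$, and this $z$ belongs to $Y$. So $B(x,5\ell_0)$ lies in a single component of $O$. If $x\notin\Sigma_\sigma$, the ball lies in $B_\rho$ or outside $B_{\rho+\sigma/2}$.

(iii) The conclusion of (ii) is a condition on $\gamma_D$ together with a condition on $\gamma_{D^c}$. When it fails, the probability is zero. When it holds, $t_z(\gamma)=t_z(\gamma_D)$ for $z\in D$, and $t_z(\gamma)=t_z(\gamma_{D^c})$ for $z\notin D$. Split the product over $z$ accordingly, and multiply by the indicators of the two conditions.
\end{proof}

\subsection{Factorisation of the interaction}
For a matching of $\gamma$ and $\eta$ with cost $L$, write $h_i=|x_i-x_i'|$ and
\[
\mathcal C(t)=\sum_ih_i^2\,\one\{x_i\in\Sigma_t\text{ or }x_i'\in\Sigma_t\}.
\]
Averaging over $\rho$ with \eqref{e:shell} gives
\begin{equation}\label{e:layer}
\mathbf E\,\mathcal C(t)\le6tL^2/R,\qquad t\ge\ell_0.
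\end{equation}

\begin{lem}\label{l:fact}
For each $\rho$ there are a separable Hilbert space $\mathcal H$ and continuous, compactly supported maps $a,b:\R^n\to\mathcal H$ and $b_0:\R^n\to\R$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $|x|\le\rho+\sigma$, $|y|\ge\rho$ and $|x-y|\ge\ell_0$, then
\[
\chi_m(y)\Psi(x,y)=\langle a(x),b(y)\rangle+b_0(y).
\]
\item For every matching of $\gamma,\eta$ with cost $L\le R$, there is $W(\rho)\ge0$ such that, for all $J\subset I$ and $f\in\{a,b\}$,
\[
\Big\|\sum_{i\in J}\big(f(x_i)-f(x_i')\big)\Big\|^2\le W(\rho),\qquad \mathbf EW\le CL^2\big(Z_R(\gamma)+Z_R(\eta)\big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: dyadic decomposition.}
Let $\phi$ be smooth, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Write $\phi_\ell=\phi((x-y)/\ell)$ and $\psi_\ell=\Psi(x,x+\ell e_1)$. We have
\begin{equation}\label{e:osc}
|\Psi(x,y)-\psi_\ell|\le C\ell^2\kappa(\ell)\qquad\text{if }\ell/2\le|x-y|\le2\ell.
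\end{equation}
To see this, integrate $\nabla\Psi$ along a path of length $O(\ell)$ that stays in this region. If $n=1$ and $y<x$, first exchange $x$ and $y$ by symmetry.

Put $\Psi^\ell=\phi_\ell\psi_\ell+(1-\phi_\ell)\Psi$. This function is smooth and equals $\Psi$ for $|x-y|\ge\ell$. For $\ell\in\mathbb L$ let
\[
\Psi_\ell=\Psi^\ell-\Psi^{2\ell}=\phi_{2\ell}(\psi_\ell-\psi_{2\ell})+(\phi_{2\ell}-\phi_\ell)(\Psi-\psi_\ell).
\]
It vanishes for $|x-y|\ge2\ell$. By \hyp{P} and \eqref{e:osc},
\begin{equation}\label{e:near}
|\partial^\alpha\Psi_\ell|\le C_\alpha\ell^{2-|\alpha|}\kappa(\ell),\qquad|\alpha|\ge0.
\end{equation}
For the remaining part, set
\[
b_0(y)=\chi_m(y)\Psi^R(0,y),\qquad\Psi_R(x,y)=\chi_m(y)\big(\Psi^R(x,y)-\Psi^R(0,y)\big).
\]
For $|x|\le4R$ and $t=R+|y|$, we have $|\partial^\alpha\Psi^R|\le C_\alpha t^{2-|\alpha|}\kappa(t)$ when $|\alpha|\ge1$, and $|\nabla\chi_m(y)|\le C/t$. Using the mean value theorem in $x$ for the case $\alpha=0$, we get
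\begin{equation}\label{e:far}
R^{|\alpha|}|\partial_x^\alpha\nabla_y\Psi_R(x,y)|\le C_\alpha R\,\kappa(R+|y|),\qquad|x|\le4R,\ |\alpha|\ge0.
\end{equation}
Since $\chi_m=1$ on $B_{4R}$, telescoping gives, for $x,y$ as in (i),
\begin{equation}\label{e:tel}
\chi_m(y)\Psi(x,y)=b_0(y)+\sum_{\ell\in\mathbb L\cup\{R\}}\Psi_\ell(x,y).
\end{equation}

\emph{Step 2: the maps $a$ and $b$.}
The radial fundamental solution of $\Delta^{n+1}$ is $C^1$, and is smooth off the origin. Let $k_1$ be its product with $\phi$. Then $k_0=\delta_0-\Delta^{n+1}k_1$ is a smooth function. So $\mathsf k=(k_0,k_1)$ is $C^1$ and supported in $B_1$, and every smooth $g$ satisfies
\begin{equation}\label{e:rep}
g(x)=\int\mathsf k\Big(\frac{z-x}\ell\Big)\cdot\mathsf P_\ell g(z)\,\frac{\mathrm dz}{\ell^n},\qquad\mathsf P_\ell g=(g,\ \ell^{2n+2}\Delta^{n+1}g).
\end{equation}
Let $E_\ell=\Sigma_{2\bar\ell}$ for $\ell\in\mathbb L$, and $E_R=B_{4R}$. Take
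\[
\mathcal H=\bigoplus_{\ell\in\mathbb L\cup\{R\}}L^2(E_\ell,\ell^{-n}\mathrm dz;\R^2),
\]
and define the components of $a$ and $b$ by
\[
a_\ell(x)(z)=\ell\sqrt{\kappa(\ell)}\ \mathsf k\Big(\frac{z-x}\ell\Big),\qquad b_\ell(y)(z)=\frac{\mathsf P_\ell[\Psi_\ell(\cdot,y)](z)}{\ell\sqrt{\kappa(\ell)}}.
\]
Let $x,y$ be as in (i). For $\ell\in\mathbb L$, the product of these two expressions vanishes unless $|z-x|\le\ell$ and $|z-y|\le2\ell$, which forces $z\in E_\ell$. For $\ell=R$, the condition $|z-x|\le R$ forces $z\in E_R$. Hence \eqref{e:rep} gives $\langle a_\ell(x),b_\ell(y)\rangle=\Psi_\ell(x,y)$, and (i) follows from \eqref{e:tel}.

\emph{Step 3: the estimate.}
Let $f\in\{a,b\}$ and $\ell\in\mathbb L$. By \eqref{e:near}, the map $x\mapsto f_\ell(x)(z)$ is $C\sqrt{\kappa(\ell)}$-Lipschitz, and it vanishes outside $B(z,2\ell)$. For $z\in E_\ell\subset B_{3R}$, the Cauchy--Schwarz inequality bounds $|\sum_{i\in J}(f_\ell(x_i)-f_\ell(x_i'))(z)|^2$ by
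\[
C\kappa(\ell)\big(N_\ell(\gamma)+N_\ell(\eta)\big)\sum_ih_i^2\,\one\{x_i\text{ or }x_i'\in B(z,2\ell)\}.
\]
The integral of this over $E_\ell$ against $\ell^{-n}\mathrm dz$ is at most $C\kappa(\ell)(N_\ell(\gamma)+N_\ell(\eta))\,\mathcal C(4\bar\ell)$.

For $\ell=R$ we have $|\nabla_xf_R(x)(z)|\le C\kappa(R)^{-1/2}\kappa(R+|x|)$. For $b_R$ this is \eqref{e:far}, and for $a_R$ it holds because $a_R(x)=0$ when $|x|>5R$. Since $h_i\le R$, the quantity $R+|x|$ is comparable to $R+|x_i|$ on the segment $[x_i,x_i']$. By Cauchy--Schwarz, this component contributes at most $CL^2Z_R(\gamma)$. We may therefore take
\[
W(\rho)=C\sum_{\ell\in\mathbb L}\kappa(\ell)\big(N_\ell(\gamma)+N_\ell(\eta)\big)\mathcal C(4\bar\ell)+CL^2Z_R(\gamma),
\]
and \eqref{e:layer} gives the bound on its mean.
\end{proof}

\subsection{Conditional independence}
Identify $\mathcal H$ with $\ell^2(\N)$, and let $G$ be an independent sequence of i.i.d.\ standard Gaussian variables. For good $(\rho,Y)$, define
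\[
\mathbf a(\gamma)=\sum_{x\in\gamma_D}a(x),\qquad\mathbf b(\gamma)=\sum_{y\in\gamma_{D^c}}b(y),\qquad\varphi=\mathbf a(\gamma)-\mathbf b(\gamma)+G\in\R^\N.
\]
Both sums are finite. The \emph{observation} is $\Theta=(\rho,Y,\gamma(D),\varphi)$ in the good case, and $\Theta=(\rho,Y)$ otherwise.

\begin{prop}\label{p:ind}
Let $\gamma$ have law $\mu_R$. On the good event, $\gamma_D$ and $\gamma_{D^c}$ are conditionally independent given $\Theta$.
\end{prop}
\begin{proof}
Fix a good $(\rho,Y)$ and the value $j=\gamma(D)$. Take as reference measure the product of the unit Poisson measure on $B_{3R}$, the $\mu$-law of $\gamma_{B_{3R}^c}$, and the law of $G$. Under it, $\gamma_D$, $\gamma_{D^c}$ and $\varphi$ are independent. It suffices to show that the joint density has the form $F_1(\gamma_D,\varphi)F_2(\gamma_{D^c},\varphi)$.

The density of $\mu_R$ is the Boltzmann factor times a function of $p_{3R}(\gamma)$. Once $j$ is fixed, $p_{3R}(\gamma)$ depends only on $\gamma_{D^c}$. The probability of $(\rho,Y)$ factorises by Lemma~\ref{l:cut}(iii). Where that probability is positive, Lemmas~\ref{l:cut}(ii) and~\ref{l:fact}(i) show that the part of the Boltzmann factor joining the two sides is
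\[
\exp\Big(-\langle\mathbf a,\mathbf b\rangle-j\sum_{y\in\gamma_{D^c}}b_0(y)\Big).
\]
By the Cameron--Martin formula, the conditional density of $\varphi$ is
\[
\exp\Big(\langle\mathbf a,\varphi\rangle-\tfrac12\|\mathbf a\|^2-\langle\mathbf b,\varphi\rangle-\tfrac12\|\mathbf b\|^2+\langle\mathbf a,\mathbf b\rangle\Big),
\]
where the pairings with $\varphi$ are a.e.\ convergent series. The two terms $\langle\mathbf a,\mathbf b\rangle$ cancel.
\end{proof}

\subsection{Stability under transport}
\begin{prop}\label{p:couple}
For $K,L<\infty$ there is $c>0$ such that the following holds for all large $R$. Suppose that $\gamma,\eta$ have a matching of cost $L$, that $Z_R(\gamma)+Z_R(\eta)\le K$, and that $\mathbf P_\gamma(\text{bad})\le\frac14$. Then $\mathbf P_\gamma$ and $\mathbf P_\eta$ can be coupled so that, with probability at least $c$, the two observations are equal and good, and $\dU(\gamma_D,\eta_D)\le L$.
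\end{prop}
\begin{proof}
Use the same $\rho$ for both. By \eqref{e:delta}, $\tau:=\sigma/(\ell_0^2R)\le4R^{\theta+4\delta-1}\to0$.

Call a matched pair \emph{long} if $h_i\ge\ell_0$ and the segment $[x_i,x_i']$ meets $\Sigma_\sigma$. By \eqref{e:shell}, a long pair exists with probability at most
\[
\sum_{i:\,h_i\ge\ell_0}\frac{3(\sigma+h_i)}R\le6\tau L^2.
\]

Next, $|t_z(\gamma)-t_z(\eta)|$ is at most the largest $h_i/\ell_0$ among the pairs with an endpoint in $B(z,2\ell_0)$. The squared Hellinger distance between the Bernoulli laws with parameters $\sin^2\alpha$ and $\sin^2\alpha'$ is at most $(\alpha-\alpha')^2$, and it is subadditive over products. Given $\rho$, the two laws of $Y$ are therefore within total variation distance
\[
C\Big(\sum_{z\in\mathcal Z}|t_z(\gamma)-t_z(\eta)|^2\Big)^{1/2}\le C\ell_0^{-1}\mathcal C(2\sigma)^{1/2}.
\]
By \eqref{e:layer}, the mean of this bound is at most $CL\sqrt\tau$. Couple the two sets $Y$ optimally.

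By Lemma~\ref{l:fact} and Markov's inequality, $W(\rho)\le4CKL^2$ with probability at least $\frac34$. So for large $R$, with probability at least $\frac14$, this bound holds, there is no long pair, and the two sets $Y$ are equal and good.

On this event, $D$ separates no matched pair. Indeed, the segment of a separated pair meets $\partial D\subset\Sigma_\sigma$, so $h_i<\ell_0$, contradicting Lemma~\ref{l:cut}(ii). Hence $\gamma(D)=\eta(D)$ and $\dU(\gamma_D,\eta_D)\le L$. By Lemma~\ref{l:fact}(ii), the two means of $\varphi$ differ in norm by at most $2\sqrt{W(\rho)}$. The two Gaussian laws can thus be coupled to agree with probability at least $\mathbf P(|G_1|\ge2L\sqrt{CK})>0$.
\end{proof}

\section{Tail triviality, finiteness of $\dU$ and irreducibility}\label{s:main}

\subsection{Lipschitz functions for the two distances}
The main step towards Theorem~\ref{t:I} is the following.

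\begin{thm}\label{t:Lip}
Under \hyp{G}, \hyp{P} and \hyp{M}, every $u\in\Lip(\bU)$ has a version in $\Lip(\dU)$.
\end{thm}
\begin{proof}
For good $\Theta$, let $\nu_\Theta$ be the conditional law of $\gamma_{D^c}$ given $\Theta$ when $\gamma$ has law $\mu_R$. Define
\[
v(\Theta,\gamma)=\int u(\gamma_D+\xi)\,\nu_\Theta(\mathrm d\xi).
\]
Since $u$ is $1$-Lipschitz for $\bU$ everywhere,
\begin{equation}\label{e:vLip}
|v(\Theta,\gamma)-v(\Theta,\eta)|\le\dU(\gamma_D,\eta_D).
\end{equation}
Let $u_R$ be a Borel version of $\mathbf E_\mu[u\mid\gamma_{B_R}]$ bounded by $\sup|u|$. Then $u_R\to u$ in $L^1(\mu)$ by martingale convergence.

Under $\mu_R$, Proposition~\ref{p:ind} shows that on the good event $v$ is the conditional expectation of $u$ given $(\Theta,\gamma_D)$. As $u_R$ is a function of $\gamma_D$,
\[
\int\mathbf E_\gamma\big[|u-v|;\text{good}\big]\dd\mu_R\le2\int|u-u_R|\dd\mu_R.
\]
Together with \eqref{e:TV} and Lemma~\ref{l:cut}(i), this shows that
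\[
e_R(\gamma):=\mathbf P_\gamma(\text{bad})+\mathbf E_\gamma\big[|u(\gamma)-v(\Theta,\gamma)|;\text{good}\big]\longrightarrow0\quad\text{in }L^1(\mu).
\]

Restrict $R$ to a subsequence along which $e_R\to0$ a.e.\ and $Z_R$ converges weakly in $L^2(\mu)$. This is possible by Lemma~\ref{l:count}. By Mazur's lemma there are finite convex combinations $\tilde Z_j$ of $\{Z_R:R\ge j\}$ that converge a.e.\ to a finite limit. Let $\Omega$ be a set of full measure on which $e_R\to0$ and $\tilde Z_j$ has a finite limit. For \emph{every} pair $\gamma,\eta\in\Omega$,
\[
\liminf_R\big(Z_R(\gamma)+Z_R(\eta)\big)\le\lim_j\big(\tilde Z_j(\gamma)+\tilde Z_j(\eta)\big)<\infty.
\]
Suppose that $\gamma,\eta\in\Omega$ have a matching of cost $L<\infty$. Then Proposition~\ref{p:couple} applies for infinitely many $R$, with one constant $c>0$. On the event it provides, \eqref{e:vLip} gives
\[
|u(\gamma)-u(\eta)|-L\le|u(\gamma)-v(\Theta,\gamma)|+|u(\eta)-v(\Theta,\eta)|.
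\]
Taking expectations, $c\,(|u(\gamma)-u(\eta)|-L)_+\le e_R(\gamma)+e_R(\eta)\to0$. So $u$ is $1$-Lipschitz for $\dU$ on $\Omega$, and Lemma~\ref{l:McS} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{t:I}}
The identity $\dU^\mu=\bU^\mu$ follows from Theorem~\ref{t:Lip} and \eqref{e:dual}. Proposition~\ref{p:S} gives $(b)\Rightarrow(a)$. Now assume \hyp{L}.

\smallskip
(i) Let $u\in\mathcal W$ be bounded with $\Gamma(u)\le1$. Almost every section has a locally $1$-Lipschitz version on $U_r^k$. This version is $1$-Lipschitz for $\dU$. For $n\ge2$, this holds because almost every segment between two points of $U_r^k$ stays in $U_r^k$. For $n=1$, it holds because the increasing tuples form a convex set and the monotone matching is optimal.

By Fubini's theorem, a.e.\ $\gamma$ therefore has the following property for every $r$, with $k=\gamma(B_r)$. The points of $\gamma_{B_r}$ form a tuple in $U_r^k$, and
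\[
|u(\gamma)-u(\zeta+\gamma_{B_r^c})|\le\dU(\gamma_{B_r},\zeta)\quad\text{for Lebesgue-a.e.\ }\zeta\in U_r^k.
\]
Take two such configurations with $p_r(\gamma)=p_r(\eta)$, and let $\zeta\to\eta_{B_r}$ through tuples valid for both. This gives $|u(\gamma)-u(\eta)|\le\dU(\gamma_{B_r},\eta_{B_r})$. By Lemma~\ref{l:McS}, $u$ has a version in $\Lip(\bU)$. By Theorem~\ref{t:Lip}, any function with such a version has one in $\Lip(\dU)$.

It remains to show that $u\in\Lip(\dU)$ lies in $\F$, since $\Gamma(u)\le1$ by \eqref{e:Rad}. By \cite[Lem.~4.2]{RS}, for every $\omega\in\U$ there are continuous $1$-Lipschitz functions $\varrho_{\omega,r}:\U\to[0,\infty]$ that increase to $\dU(\omega,\cdot)$ as $r\to\infty$.

Given $\eps>0$, Lusin's theorem provides a compact set $\mathcal K$ with $\mu(\mathcal K)>1-\eps$ on which $u$ is continuous. For $\omega\in\mathcal K$, put $f_\omega=(\sup u)\wedge(u(\omega)+\varrho_{\omega,r})$. By compactness and monotonicity, $f_\omega>u-\eps$ on $\mathcal K$ if $r=r(\omega)$ is large. Also $f_\omega<u+\eps$ on a neighbourhood of $\omega$ in $\mathcal K$. Hence the minimum of finitely many $f_\omega$ is within $\eps$ of $u$ on $\mathcal K$.

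Thus $u$ is an $L^2$-limit of continuous members of $\Lip(\dU)$. These lie in $\F$ and have energy at most $1$. By weak compactness, $u\in\F$.

\smallskip
(ii) Combine (i) with \eqref{e:dual} and \eqref{e:HR}.

\smallskip
(iii) If $\E(u)=0$, almost every section of $u$ is constant, because $U_r^k$ is connected modulo permutations. So $u$ is a.e.\ $\sS$-measurable. Conversely, if $\Xi\in\sS$, then every multiple of $\one_\Xi$ lies in $\Lip(\bU)$. By (i), $\one_\Xi\in\F$ and $\E(\one_\Xi)=0$. Hence $(c)$ holds exactly when $\mu$ is trivial on $\sS$, and Proposition~\ref{p:S} finishes the proof.\qed

\subsection{The proof of Theorem~\ref{t:II}}
Assume $(a)$. Fix $B=B_r$, and write $\xi=\gamma_{B^c}$. Let $u$ be the indicator of a set in $\sS$. By Proposition~\ref{p:S}, and since $r$ is arbitrary, it suffices to show that $u$ is a.e.\ a function of $\xi$.

By \hyp{G}, the limit \eqref{e:V} a.s.\ exists locally uniformly off $\xi$, and it still exists after finitely many points are changed. Identify tuples with configurations, and put
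\[
H(\bx\mid\omega)=\sum_i\Big(V(x_i,\omega_{B^c})+\sum_{y\in\omega_B}\Psi(x_i,y)\Big)+\sum_{i<j}\Psi(x_i,x_j).
\]
For Borel $F\ge0$, with sums over $k$-tuples of distinct particles of $\gamma$,
\begin{multline}\label{e:move}
\int\sum_{\bx}\int F(\bx,\by,\gamma-\bx)\,e^{H(\bx\mid\gamma-\bx)-H(\by\mid\gamma-\bx)}\dd\by\dd\mu\\
=\int\sum_{\by}\int F(\bx,\by,\gamma-\by)\dd\bx\dd\mu.
\end{multline}
Indeed, restrict $\bx,\by$ to a large ball and apply \hyp{G} there. Both sides become the integral of $F(\bx,\by,\omega)e^{-H(\by\mid\omega)}\dd\bx\dd\by$ against the same measure in $\omega$.

Below, $z$ ranges over points with $|z|\ge r+4$.

\paragraph{Step 1: the potential at a distant particle is bounded above}
Apply \eqref{e:move} with $k=1$ and $F=\one\{x\in B(z,1),\,y\in B\}$. The right side is bounded uniformly in $z$. By \hyp{H}, for such $x$ and $y$,
\[
H(x\mid\gamma-\delta_x)\ge V(x,\xi-\delta_x)-C\gamma(B),\qquad H(y\mid\gamma-\delta_x)\le H(y\mid\gamma)+C.
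\]
The function $g(\gamma)=e^{-C\gamma(B)}\int_Be^{-H(y\mid\gamma)}\dd y$ is positive and does not depend on $z$, and we obtain
\[
\int g(\gamma)\sum_{x\in\gamma\cap B(z,1)}e^{V(x,\xi-\delta_x)}\dd\mu\le C.
\]
So $\max_{x\in\gamma\cap B(z,1)}V(x,\xi-\delta_x)$ is bounded above in probability, uniformly in $z$.

\paragraph{Step 2: there is room for $k$ more particles}
Fix $k\ge1$, and let
\[
I_z(\xi)=\int_{B(z,2)^k}e^{-H(\by\mid\xi)}\dd\by.
\]
We claim that for every non-zero $f\ge0$ in $L^1(\mu)$,
\begin{equation}\label{e:room}
\limsup_{|z|\to\infty}\int f\min\{I_z,1\}\dd\mu>0.
\end{equation}
Let $V_z=V(\cdot,\xi_{B(z,3)^c})$. By \hyp{H}, in the interior of $B(z,2)$ we have, weakly,
\[
\Delta V_z\le T_z:=C+C\sum_{y\in\gamma}(1+|y-z|)^{-n-\eps}.
\]
By \hyp{M}, $T_z$ has bounded mean. Let $A_{z,K}$ be the event that $\gamma(B(z,1))\ge1$ and that $\gamma(B(z,3))$, $T_z$ and the maximum in Step~1 are all at most $K$.

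On this event, pick $x\in\gamma\cap B(z,1)$. Since $\Psi$ is bounded below, and bounded at long distances, $V_z(x)\le C_K$. The bound on $\Delta V_z$ then shows that the mean of $V_z$ over each sphere $\partial B(x,t)$, $t<1$, is at most $C_K'$.

Consider the radii $(t_1,\dots,t_k)\in(\frac12,1)^k$ that differ by at least $t_*$ from each other and from all the numbers $|w-x|$, $w\in\gamma\cap B(z,3)$. For small $t_*=t_*(K,k)$, they form a set of measure at least $2^{-k-1}$. If $|y_i-x|=t_i$ for such radii, then $H(\by\mid\xi)\le\sum_iV_z(y_i)+C_{K,k}$. Jensen's inequality on each sphere gives $I_z\ge c_{K,k}>0$ on $A_{z,K}$.

By $(a)$ and backward martingale convergence, the covariance of $f$ with the indicator of $\{\gamma(B(z,1))\ge1\}$ tends to zero as $|z|\to\infty$. The probability of this event has positive upper limit by \hyp{H}. The other conditions in $A_{z,K}$ fail with uniformly small probability when $K$ is large. Hence $\limsup_z\int_{A_{z,K}}f\dd\mu>0$ for large $K$, which proves \eqref{e:room}.

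\paragraph{Step 3: moving the surplus away}
Suppose that $u$ is not a.e.\ a function of $\xi$. Write $u(\gamma)=u_{\gamma(B)}(\xi)$. Then there are $j\ge0$, $k\ge1$ and a set $A$ of exteriors, of positive probability, with the following property. For $\xi\in A$, both values $j$ and $j+k$ of $\gamma(B)$ have positive conditional probability, and $u_j(\xi)\ne u_{j+k}(\xi)$.

Define a non-zero finite measure $\mathsf M$ on pairs $(\bx,\omega)$ by
\[
\int F\dd\mathsf M=\int_{\{\xi\in A,\ \gamma(B)=j+k\}}\sum_{\bx\subset\gamma_B}F(\bx,\gamma-\bx)\min\{1,e^{H(\bx\mid\gamma-\bx)}\}\dd\mu.
\]
The densities in \hyp{G} are positive a.e., so the $\omega$-marginal of $\mathsf M$ is $f\mu$ for some $f\in L^1(\mu)$. For $\mathsf M$-a.e.\ $(\bx,\omega)$ and every $k$-tuple $\by$, saturation gives
\[
u(\omega+\by)=u(\omega+\bx)\ne u(\omega).
\]
Let $w$ be an indicator that depends only on the configuration in a bounded set. For large $|z|$ and $\by\in B(z,2)^k$, we have $w(\omega+\by)=w(\omega)$. So if $u=w$ at $\omega$, then $u\ne w$ at every such $\omega+\by$. Also $H(\by\mid\omega)\le H(\by\mid\xi)+Cjk$.

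Apply \eqref{e:move} to the indicator of $\{\bx\in B^k,\ \by\in B(z,2)^k,\ u\ne w\text{ at }\omega+\by\}$. Using \hyp{M}, we get
\[
e^{-Cjk}\int_{\{u=w\}}fI_z\dd\mu\le|B|^k\int_{\{u\ne w\}}\gamma(B(z,2))^k\dd\mu\le C\mu(u\ne w)^{1/2}.
\]
The upper limit in \eqref{e:room} is therefore at most $C\mu(u\ne w)^{1/2}+\int_{\{u\ne w\}}f\dd\mu$, with $C$ independent of $w$. A suitable choice of $w$ makes this arbitrarily small, which contradicts \eqref{e:room}.\qed

\medskip
Corollary~\ref{c:I} follows from Theorems~\ref{t:I} and~\ref{t:II} and Proposition~\ref{p:S}.

\section{Sharpness of the main assumptions}\label{s:sharp}
Some hypothesis such as \hyp{H} or \hyp{R} is needed in Corollary~\ref{c:I}. The Poisson process with intensity $e^{-|x|^2}$ satisfies \hyp{G}, \hyp{P}, \hyp{M}, \hyp{L} and $(a)$, but its total particle number is a non-constant $\sS$-measurable function. The rest of this section concerns the exponent in \hyp{P}.

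\begin{proof}[Proof of Theorem~\ref{t:III}]
We couple the centres of mass of a sequence of growing clouds of particles, so that they remember one real parameter at infinity.

\emph{Step 1: a Gibbs measure.}
Let $k$ range over the integers $k\ge k_0$, with $k_0$ large. Put
\[
R_k=4^k,\qquad\sigma_k=R_k/k,\qquad J_k=R_k^{\eps-n},\qquad\lambda=2^{\,n-\eps/2},
\]
so that $\lambda^{2k}=R_k^{n-\eps/2}$. Let $A=[3,5]\times[-1,1]^{n-1}$ and $A_k=R_kA$. Choose $f\in C_c^\infty(\{2<x^1<6\})$ with $f(x)=x^1-4$ on $A$. Set $f_k=R_kf(\cdot/R_k)$, $f_{k_0-1}=0$, $g_k=f_k-\lambda f_{k-1}$ and
\[
\Psi(x,y)=\sum_kJ_kg_k(x)g_k(y).
\]
At most two terms are non-zero near any point. The $k$-th term has derivatives $O(R_k^{2-n+\eps-|\alpha|})$ and is supported where $|x-y|\le CR_k$. The exponent is negative for $|\alpha|\ge1$, so $\Psi$ obeys the stated bound.

Let $\pi_k$ be the Poisson measure on $A_k$ with intensity $\exp(-f_k^2/2\sigma_k^2)$. Define sub-probability kernels
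\[
K_k(t,\mathrm d\zeta)=z_k^{-1}e^{-J_k(\zeta(f_k)-t)^2/2}\pi_k(\mathrm d\zeta),\qquad z_k=\sup_t\int e^{-J_k(\zeta(f_k)-t)^2/2}\dd\pi_k.
\]
Sample clouds $\zeta_k$ successively from $K_k(\lambda X_{k-1},\cdot)$, where $X_k=\sum_{x\in\zeta_k}(x^1-4R_k)$ and $X_{k_0-1}=0$. Missing mass means that the chain is killed. Let $\hat\mu$ be the law of $\gamma=\sum_k\zeta_k$, restricted to survival forever.

Given the later clouds, the first few clouds have density proportional to $\exp(-\frac12\sum_kJ_k\gamma(g_k)^2)$ with respect to $\bigotimes\pi_k$, where only the terms involving them are kept. So $\hat\mu$ has the conditional laws in \hyp{G}, with $c_m=0$, with $\Phi(x)=f_k(x)^2/2\sigma_k^2+\frac12\Psi(x,x)$ on $A_k$, and with $\Phi=\infty$ elsewhere.

Let $B$ be a unit ball. Restricting the integral in $z_k$ to $\{\zeta(B)=0\}$ shows that
\[
\sup_t\int e^{-J_k(\zeta_{B^c}(f_k)-t)^2/2}\dd\pi_k\le e^{|B|}z_k.
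\]
Conditioning on $\zeta_B$, we get $\int\zeta(B)^pK_k(t,\mathrm d\zeta)\le e^{|B|}\int\zeta(B)^p\dd\pi_k\le C_p$. This gives \hyp{M} with $\theta=0$.

\emph{Step 2: comparison with a Gaussian chain.}
Extend the intensity of $\pi_k$ to $\R\times[-R_k,R_k]^{n-1}$ as $\exp(-(x^1-4R_k)^2/2\sigma_k^2)$. Call the resulting Poisson measure $\tilde\pi_k$. Its number of points $N_k$ has mean $M_k\asymp R_k^n/k$. Given $N_k\ge1$, the sum $X_k$ is $\mathcal N(0,N_k\sigma_k^2)$. It is independent of the recentred cloud $\omega_k$, obtained by translating $\zeta_k$ by $-(X_k/N_k)e_1$.

Define a probability measure $Q$ as follows. The $\omega_k$ are independent, with their laws under $\tilde\pi_k(\cdot\mid N_k\ge1)$. Independently of them,
\[
X_k=\lambda X_{k-1}+J_k^{-1/2}G_k
\]
with i.i.d.\ standard Gaussian $G_k$. Finally, $\zeta_k$ is $\omega_k$ translated by $(X_k/N_k)e_1$. The transition kernel $K_k^*$ of $Q$ satisfies
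\[
\one_{\{N_k\ge1\}}e^{-J_k(X_k-t)^2/2}\,\tilde\pi_k=\frac{1-e^{-M_k}}{(J_kN_k\sigma_k^2)^{1/2}}\,e^{-X_k^2/2N_k\sigma_k^2}\,K_k^*(t,\cdot).
\]
Integrating, and adding the term $N_k=0$, gives
\[
\sup_t\int e^{-J_k(X_k-t)^2/2}\dd\tilde\pi_k\le(1+C/M_k)(J_kM_k\sigma_k^2)^{-1/2}.
\]
Since $\pi_k$ is $\tilde\pi_k$ conditioned on $\zeta_k\subset A_k$, we obtain $K_k\ge w_kK_k^*$, where
\[
w_k=\Big(1-\frac C{M_k}\Big)\min\Big\{1,\sqrt{M_k/N_k}\Big\}\,e^{-X_k^2/2N_k\sigma_k^2}\,\one\{\zeta_k\subset A_k\}.
\]
Hence $\hat\mu\ge\nu:=(\prod_kw_k)\,Q$, viewed as measures on $\U$.

We have $\sum_k\lambda^{-2k}/J_k=\sum_kR_k^{-\eps/2}<\infty$. So under $Q$, the sequence $\lambda^{-k}X_k$ converges a.s.\ to a non-degenerate centred Gaussian variable $X_\infty$. Moreover,
\begin{equation}\label{e:cost}
\mathbf E_Q\frac{X_k^2+\lambda^{2k}}{N_k}\le C\frac{\lambda^{2k}}{M_k}\le CkR_k^{-\eps/2}.
\end{equation}
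A cloud leaves $A_k$ only if $|X_k|/N_k>R_k/2$, or some point of $\omega_k$ has $|x^1-4R_k|>R_k/2$. Therefore
\[
\mathbf E_Q(1-w_k)\le C\big(M_k^{-1/2}+kR_k^{-\eps/2}+M_ke^{-k^2/8}\big),
\]
with $C$ independent of $k_0$. These bounds are summable, so we can fix $k_0$ with $\nu(\U)>\frac12$. Then $\nu$ charges both $\{X_\infty>0\}$ and $\{X_\infty<0\}$. Writing $X_\infty=\lim_k\lambda^{-k}\gamma(f_k)$ shows that these are tail events.

Normalise $\hat\mu$, let $h$ be the conditional expectation of $\mathrm d\nu/\mathrm d\hat\mu$ given $\sS$, and put
\[
\mu=\hat\mu(\,\cdot\mid h>0).
\]
Conditioning on a set in $\sS$ preserves \hyp{G} and \hyp{M}. The measures $\mu$ and $\nu$ have the same null sets in $\sS$. Hence $(a)$ fails for $\mu$, and so does $(b)$.

\emph{Step 3: property $(b')$.}
Let $\mu(\Xi)>0$ and $\Xi^*=\{\dU(\cdot,\Xi)<\infty\}$. By Proposition~\ref{p:S}, $\Xi^*$ agrees $\hat\mu$-a.e.\ with a set in $\sS$. So $\nu(\Xi^*)>0$, and hence $Q(\Xi^*)>0$.

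Under $Q$, almost surely $\zeta_k\subset A_k$ for all large $k$, and $\sum_k\lambda^{2k}/N_k<\infty$ by \eqref{e:cost}. Change the variables $(G_k,\omega_k)_{k\le l}$ while keeping $\sum_{k\le l}N_k$ fixed. This moves finitely many particles and translates each later cloud by $(t\lambda^k/N_k)e_1$, for a single $t\in\R$. The translations have squared cost $t^2\sum_{k>l}\lambda^{2k}/N_k<\infty$. So, for every $l$, membership in $\Xi^*$ depends only on $\sum_{k\le l}N_k$ and $(G_k,\omega_k)_{k>l}$.

As $l\to\infty$, the law of $N_l$ becomes invariant in total variation under any fixed integer shift. Hence, for each $j$, the conditional probability of $\Xi^*$ given $(G_k,\omega_k)_{k\le j}$ is constant. It follows that $Q(\Xi^*)=1$. Thus the complement of $\Xi^*$ is $\nu$-null, and therefore $\mu$-null. This proves $(b')$.
\end{proof}

\section{Examples}\label{s:ex}
The potential $-\beta\log|x-y|$ satisfies \hyp{P} with $q=2$, both for $n=2$, $\theta=0$ and for $n=1$, $0\le\theta<1$. In complex notation,
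\[
\log|1-x/y|=-\operatorname{Re}\big(x/y+x^2/2y^2\big)+O(|y|^{-3})
\]
locally uniformly in $x$. In the logarithmic examples, convergence in \eqref{e:V} thus reduces to that of the compensated sums of $y^{-1}$ and $y^{-2}$, and is automatically locally uniform.

\begin{ese}[Two-dimensional one-component plasma]
Let $\beta>0$, and let $\mu$ be a bulk limit point as in \cite{Leb}. Lebl\'e proves there that \eqref{e:V} converges, with $\Phi=0$, smooth dyadic cut-offs, and $c_m$ the potential of the uniform background. He also proves the canonical DLR equations, number rigidity and translation invariance. The local laws of \cite{ArmS} give \hyp{M} with $\theta=0$.

So Theorem~\ref{t:I} and Corollary~\ref{c:I} apply at every temperature. In particular, the dynamics is ergodic if and only if any two sets of positive measure are at finite $\dU$-distance.
\end{ese}

\begin{ese}[Ginibre, $\mathrm{Airy}_2$ and $\mathrm{Bessel}_{\alpha,2}$, $\alpha\ge1$]
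The conditional laws are computed in \cite{BQ} and \cite[Thms.~1.1 and~1.4]{Buf}. They have the form \hyp{G} with $\Psi=-2\log|x-y|$, but with sharp cut-offs $\one_{B_S}$. Let $\chi_m$ be the average of these over $S\in[m,2m]$. The two truncations differ by linear statistics of functions $f$ supported in $\{m\le|y|\le2m\}$.

For a projection kernel $K$, such a statistic has variance $\frac12\iint|f(x)-f(y)|^2|K(x,y)|^2$. This is $O(1/m)$ for Ginibre. In the other two cases it is at most $\int|f(x)|^2K(x,x)\dd x=O(m^{-1/2})$. We absorb the means in $c_m$ and pass to a subsequence to get \hyp{G}.

By Hadamard's inequality, factorial moments are bounded by those of the Poisson process with the same intensity. This gives \hyp{M}, with $\theta=\frac12$ for Airy and $\theta=0$ otherwise. The quasi-Gibbs bounds recalled in \cite[\S6]{Suz24} give \hyp{L}, with $X=(0,\infty)$ for Bessel. Rigidity and tail triviality are recalled there too. Hence all four properties hold, and the limit in Theorem~\ref{t:I}(ii) is finite for all sets of positive measure.
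\end{ese}

\begin{ese}[$\mathrm{sine}_\beta$, $\beta>0$]
The DLR equations and rigidity are proved in \cite{DHLM}. The sharp truncations converge almost surely, hence so do their averages. The overcrowding estimates of \cite{HV} give \hyp{M}, and tail triviality is proved in \cite{AS}. The conclusions of the previous example follow.
\end{ese}

\begin{ese}[Riesz and Coulomb gases]
Let $\Psi=\beta|x-y|^{-s}$ with $\beta>0$, $s>0$ and $s\ge n-2$, and let $\Phi=0$. Then \hyp{P} holds with $\theta=0$ and $q=s+2$. Also
\[
\Delta_x\Psi=\beta s(s+2-n)|x-y|^{-s-2}
\]
obeys the bound in \hyp{H}. Take $\chi_m=\chi(\cdot/S_m)$ with $\chi$ a smooth cut-off and $S_m\ge m$. For $s\ge n$ take $c_m=0$. For $s<n$, a background of density $\varrho$ gives
\[
c_m(x)=-\varrho\int\chi_m(y)\big(\Psi(x,y)-\Psi(0,y)\big)\dd y,\qquad|\Delta c_m|\le CS_m^{\,n-s-2}\le C.
\]
Consider any solution of \hyp{G}, stationary or not, that satisfies \hyp{M} and the last condition in \hyp{H}. Then Theorem~\ref{t:I} holds for it, and $(a)$, $(b)$, $(b')$ and $(c)$ are equivalent. This includes the Coulomb potential in every dimension $n\ge3$. We do not address the construction of such solutions here.
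\end{ese}

\begin{thebibliography}{DHLM21}
\bibitem[AKR98]{AKR} S.~Albeverio, Yu.~G.~Kondratiev and M.~R\"ockner, Analysis and geometry on configuration spaces: the Gibbsian case, \emph{J. Funct. Anal.} 157 (1998).
\bibitem[ArS21]{ArmS} S.~Armstrong and S.~Serfaty, Local laws and rigidity for Coulomb gases at any temperature, \emph{Ann. Probab.} 49 (2021).
\bibitem[AsS26]{AS} T.~Assiotis and K.~Suzuki, Sine beta is tail trivial, arXiv:2610.10849.
\bibitem[BB19]{BB} R.~Bauerschmidt and T.~Bodineau, A very simple proof of the LSI for high temperature spin systems, \emph{J. Funct. Anal.} 276 (2019).
\bibitem[BH89]{BH} H.~C.~P.~Berbee and W.~Th.~F.~den Hollander, Tail triviality for sums of stationary random variables, \emph{Ann. Probab.} 17 (1989).
\bibitem[Buf16]{Buf} A.~I.~Bufetov, Conditional measures of determinantal point processes, arXiv:1605.01400.
\bibitem[BQ17]{BQ} A.~I.~Bufetov and Y.~Qiu, Conditional measures of generalized Ginibre point processes, \emph{J. Funct. Anal.} 272 (2017).
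\bibitem[DS21]{DS1} L.~Dello Schiavo and K.~Suzuki, Configuration spaces over singular spaces I. Dirichlet-form and metric measure geometry, arXiv:2109.03192.
\bibitem[DS22]{DS2} L.~Dello Schiavo and K.~Suzuki, Configuration spaces over singular spaces II. Curvature, arXiv:2205.01379.
\bibitem[DHLM21]{DHLM} D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida, DLR equations and rigidity for the Sine-beta process, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem[DV23]{DV} D.~Dereudre and T.~Vasseur, Number-rigidity and $\beta$-circular Riesz gas, \emph{Ann. Probab.} 51 (2023).
\bibitem[Geo79]{Geo} H.-O.~Georgii, \emph{Canonical Gibbs Measures}, Lecture Notes in Math. 760, Springer, 1979.
\bibitem[HR03]{HR} M.~Hino and J.~A.~Ram\'irez, Small-time Gaussian behavior of symmetric diffusion semigroups, \emph{Ann. Probab.} 31 (2003).
\bibitem[HV17]{HV} D.~Holcomb and B.~Valk\'o, Overcrowding asymptotics for the $\mathrm{Sine}_\beta$ process, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
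\bibitem[Leb24]{Leb} T.~Lebl\'e, DLR equations, number-rigidity and translation-invariance for infinite-volume limit points of the 2DOCP, arXiv:2410.04958.
\bibitem[RS99]{RS} M.~R\"ockner and A.~Schied, Rademacher's theorem on configuration spaces and applications, \emph{J. Funct. Anal.} 169 (1999).
\bibitem[Sch97]{Sch} K.~Schmidt, Invariant cocycles, random tilings and the super-$K$ and strong Markov properties, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem[Suz23]{Suz23} K.~Suzuki, Curvature bound of Dyson Brownian motion, arXiv:2301.00262.
\bibitem[Suz24]{Suz24} K.~Suzuki, On the ergodicity of interacting particle systems under number rigidity, \emph{Probab. Theory Related Fields} 188 (2024); arXiv:2203.15750.
\bibitem[Suz25]{Suz25} K.~Suzuki, Infinite interacting Brownian motions and EVI gradient flows, arXiv:2509.06869.
\bibitem[Tho23]{Tho23} E.~Thoma, Non-rigidity properties of the Coulomb gas, preprint, 2023.
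\bibitem[Tho24]{Tho24} E.~Thoma, Overcrowding and separation estimates for the Coulomb gas, \emph{Comm. Pure Appl. Math.} 77 (2024).
\end{thebibliography}
\end{document}
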